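\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sH{\mathscr{H}}
\newcommand\sK{\mathscr{K}}
\newcommand\sN{\mathscr{N}}
\newcommand\sO{\mathscr{O}}
\newcommand\sY{\mathscr{Y}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\operatorname{loc}}
\newcommand\osc{\operatorname{osc}}

\begin{document}

\title[Well-posedness of the mimicking equation]{On the well-posedness of the mimicking equation for degenerate It\^o processes and It\^o processes with unbounded coefficients}
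\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy's theorem associates with an It\^o process a stochastic differential equation, whose coefficients are conditional expectations, and a weak solution having the same one-dimensional marginal distributions. Uniqueness of that solution is usually obtained by assuming that the conditional expectations are regular. We show that the required regularity is automatic. If the coefficients of the It\^o process are locally bounded, elliptic, and continuous in time in a conditional sense, with no rate required, then the mimicking equation is well-posed and its solution is a strong Markov process. The result holds in every dimension. It also holds for processes with square-root degeneracy on a half-space, whether or not the boundary is attained, and thereby answers questions of Feehan and Pop. For unbounded coefficients that are H\"older continuous in time in all moments, we prove that the mimicking diffusion coefficient is H\"older continuous on an open set which the mimicking process never leaves, and that this process is unique and Markov.
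\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be an It\^o process in $\RR^d$, where $d\geq1$,
\begin{equation}
\label{eq:Ito}
dX(t)=\beta(t)\,dt+\xi(t)\,dW(t),\qquad \alpha:=\xi\xi^*,
\end{equation}
with progressively measurable coefficients, on a filtered probability space $(\Omega,\sF,\{\sF_t\},\PP)$ satisfying the usual conditions. We write $\mu_t$ for the law of $X(t)$. The \emph{mimicking coefficients} of $X$ are
\begin{equation}
\label{eq:Coeff}
A(t,x):=\EE[\alpha(t)\mid X(t)=x],\qquad b(t,x):=\EE[\beta(t)\mid X(t)=x],
\end{equation}
and its \emph{mimicking equation}, or Markovian projection, is
\begin{equation}
\label{eq:SDE}
d\widehat X(t)=b(t,\widehat X(t))\,dt+A^{1/2}(t,\widehat X(t))\,d\widehat W(t).
\end{equation}
By theorems of I. Gy\"ongy \cite{Gyongy} and of G. Brunick and S. E. Shreve \cite{BS}, some weak solution to \eqref{eq:SDE} has marginal distributions $\mu_t$. When \eqref{eq:SDE} is used as a substitute for \eqref{eq:Ito}, as in the local volatility model \cite{Dupire}, one needs to know that there is no other solution. Otherwise, solving \eqref{eq:SDE} need not reproduce the marginals, and a solution which does reproduce them need not be Markov.

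P. M. N. Feehan and C. Pop \cite{FP} proved uniqueness and the strong Markov property for processes of Heston type on the half-space $\HH:=\RR^{d-1}\times(0,\infty)$. Their hypothesis is that the functions $A/x_d$ and $b$ are H\"older continuous up to $\partial\HH$. They pointed out \cite[\S1.3]{FP} that it is hard to tell whether these functions are better than measurable. They asked for hypotheses that bear on the It\^o process itself, and whether H\"older continuity can be relaxed.

In this article we prove mimicking theorems, with uniqueness and the Markov property, that assume no regularity of the functions \eqref{eq:Coeff}. The principle behind them is that conditioning on $X(t)$ converts continuity of $(\alpha,\beta)$ in \emph{time} into regularity of $(A,b)$ in \emph{space}.

\subsection{Summary of main results}

\subsubsection{A mimicking theorem for It\^o processes with continuous coefficients}
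We treat two cases together. In the \emph{degenerate case}, the state space is $\sO:=\overline\HH$ and we set $\varpi(x):=x_d$. In the \emph{non-degenerate case}, $\sO:=\RR^d$ and $\varpi:=1$. We suppose that $X$ takes values in $\sO$ and that
\[
\alpha(t)=\varpi(X(t))\,\Sigma(t)
\]
for a progressively measurable process $\Sigma$. Let $Y:=(\Sigma,\beta)$ in the degenerate case and $Y:=\Sigma$ in the non-degenerate case.

\begin{assump}[Locally bounded, continuous coefficients]
\label{as:B}
We have $\EE|X(0)|<\infty$, and the following conditions hold.
\begin{enumerate}
\item There is a constant $K$ such that $|\alpha(t)|+|\beta(t)|\le K(1+|X(t)|)$.
\item For each $L$ there is a $\nu\in(0,1/2]$ such that, whenever $t+|X(t)|\le L$, we have $\nu I\le\Sigma(t)\le\nu^{-1}I$ and, in the degenerate case, $\beta_d(t)\ge\nu$ if $X_d(t)\le\nu$.
\item For all positive $\eta,N,L$ there is a constant $C$ such that, for $0\le s\le t\le L$,
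\begin{equation}
\label{eq:Cont}
\PP\Big(|X(s)|\le L,\ \ \EE\big[1\wedge|Y(t)-Y(s)|\,\big|\,\sF_s\big]>\eta\Big)\le C(t-s)^N.
\end{equation}
\end{enumerate}
\end{assump}

Condition \eqref{eq:Cont} holds if $\EE[1\wedge|Y(t)-Y(s)|\mid\sF_s]\le\omega(t-s)$ for some modulus of continuity $\omega$, however weak. This permits jumps that occur at a bounded rate. By Chebyshev's inequality, it also holds if $Y$ is H\"older continuous in $L^q(\Omega)$, with a fixed exponent, for every $q<\infty$. No Markov structure or Malliavin differentiability is involved.

Let $a(t,x):=\EE[\Sigma(t)\mid X(t)=x]$, so that $A=\varpi a$. The generator of \eqref{eq:SDE} is
\begin{equation}
\label{eq:Gen}
\sA_t:=\frac12\sum_{i,j=1}^d\varpi(x)a_{ij}(t,x)\,\partial_{x_i}\partial_{x_j}+\sum_{i=1}^d b_i(t,x)\,\partial_{x_i}.
\end{equation}
We call a Borel pair $(a,b)$ on $[0,\infty)\times\sO$ \emph{admissible} if it obeys the bounds in Assumption \ref{as:B} (1) and (2), possibly with other constants, with $(a,b,x)$ in place of $(\Sigma,\beta,X(t))$. Those bounds are convex constraints, so the conditional expectations have admissible versions.

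\begin{thm}[Well-posedness of the mimicking equation]
\label{thm:Main}
Suppose that Assumption \ref{as:B} holds, and let $(a,b)$ be any admissible version of the mimicking coefficients. Then:
\begin{enumerate}
\item For every $(s,x)\in[0,\infty)\times\sO$, equation \eqref{eq:SDE} has an $\sO$-valued weak solution starting from $(s,x)$, and that solution is unique in law.
\item The solutions have the strong Markov property.
\item The solution with initial law $\mu_0$ has law $\mu_t$ at each time $t\ge0$.
\end{enumerate}
\end{thm}

\begin{exmp}[Heston model with random parameters]
Let $d=2$ and
\[
\beta=\Big(-\frac{X_2}2,\ k(m-X_2)\Big),\qquad
\Sigma=\begin{pmatrix}1&\varrho\zeta\\ \varrho\zeta&\zeta^2\end{pmatrix}.
\]
Here $k,m,\zeta$ are adapted processes with values in a compact subset of $(0,\infty)$, and $\varrho$ is an adapted process with values in a compact subset of $(-1,1)$. Theorem \ref{thm:Main} applies if each of the four obeys \eqref{eq:Cont}. For instance, they may be uniformly continuous functions of $X$, of its running maximum, of a finite Markov chain, and of a fractional Brownian motion correlated with $W$. Feller's condition is not needed.
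\end{exmp}

\begin{rmk}[The role of the continuity condition]
Condition \eqref{eq:Cont} cannot be omitted. N. Nadirashvili \cite{Nad} constructed, for $d\ge3$, a bounded, measurable, uniformly elliptic matrix whose martingale problem is not well-posed, and that matrix is the mimicking coefficient of each of its solutions. On the other hand, if $(a,b)$ is admissible and continuous, then any solution to \eqref{eq:SDE} with a non-random initial value obeys Assumption \ref{as:B}. Hence Theorem \ref{thm:Main} contains \cite[Theorems 1.3, 1.11, and 1.13]{FP}.
\end{rmk}

\subsubsection{Regularity of the mimicking coefficients}
The hypothesis of \cite{FP} can fail even if $Y$ is constant in time.

\begin{exmp}[Failure of H\"older continuity at the boundary]
\label{ex:Log}
Let $d=1$ and $dX=\theta\,dt+\sqrt{2X}\,dW$ with $X(0)=0$, where $\theta$ is $\sF_0$-measurable and uniform on $[1/4,1/2]$. Given $\theta$, the variable $X(t)/t$ has a gamma distribution with shape $\theta$. Therefore
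\[
b(t,x)=\frac{\int_{1/4}^{1/2}\theta\,(x/t)^\theta\,\Gamma(\theta)^{-1}\,d\theta}{\int_{1/4}^{1/2}(x/t)^\theta\,\Gamma(\theta)^{-1}\,d\theta}
=\frac14+\frac{1+o(1)}{\log(t/x)}\quad\text{as }x\downarrow0 .
\]
Thus $b$ is not even Dini continuous at the boundary, which the process attains.
\end{exmp}

The next theorem identifies the regularity that does hold. For $P=(t,x)$ and $h>0$, define
\[
\ell_x(h):=\sqrt{h(\varpi(x)+h)},\qquad B_h(x):=\{y\in\sO:|y-x|\le\ell_x(h)\},
\]
and $Q_h(P):=(t-h,t+h)\times B_h(x)$. Let $\bar Y(t,x):=\EE[Y(t)\mid X(t)=x]$, and let $(f)_Q$ denote the Lebesgue average of $f$ over $Q$. We call a vector in $\RR\times\RR^d$ \emph{tangential} if its last coordinate is zero.

\begin{thm}[Regularization by projection]
\label{thm:Reg}
Suppose that Assumption \ref{as:B} holds and take an admissible version of the mimicking coefficients. Let $\sK\subset(0,\infty)\times\sO$ be compact. Then $\bar Y$ has vanishing mean oscillation in the following sense:
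\begin{equation}
\label{eq:F1}
\lim_{\delta\downarrow0}\ \sup\Big\{\big(|\bar Y-(\bar Y)_{Q_h(P)}|\big)_{Q_h(P)}:\ P=(t,x)\in\sK,\ 0<h\le\delta\varpi(x)\Big\}=0 .
\end{equation}
In the degenerate case we also have, for each compact set $\sC\subset\RR\times\HH$,
\begin{equation}
\label{eq:F2}
\lim_{\eps\downarrow0}\ \sup_{P,\zeta}\int_\sC\big|\bar Y(P+\eps(P'+\zeta))-\bar Y(P+\eps P')\big|\,dP'=0,
\end{equation}
where $P$ ranges over the points of $\sK$ with $x_d=0$, and $\zeta$ over the tangential vectors with $|\zeta|\le1$.
\end{thm}

\subsubsection{A mimicking theorem for It\^o processes with unbounded coefficients}
In many volatility models, $\alpha$ and $\alpha^{-1}$ are not bounded by any function of $X$. Moment bounds are then an adequate substitute. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\begin{assump}[Coefficients with finite moments]
\label{as:U}
There is a $\gamma\in(0,1]$ such that, for all $q,T<\infty$, there is a constant $C$ for which, whenever $0\le s\le t\le T$,
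\[
\|\beta(t)\|_q+\|\alpha(t)\|_q+\|\alpha(t)^{-1}\|_q\le C,\qquad
\big\|\EE[\,|\alpha(t)-\alpha(s)|\mid\sF_s]\big\|_q\le C(t-s)^\gamma .
\]
\end{assump}

In this setting, we require of a weak solution that $|A|+|b|^2$ be locally integrable in time along its paths. This is automatic if its marginals are $\mu_t$.

\begin{thm}[Mimicking theorem for unbounded coefficients]
\label{thm:Unb}
Suppose that Assumption \ref{as:U} holds. Then:
\begin{enumerate}
\item For $t>0$, the law $\mu_t$ has a density $p(t,x)$, which is locally H\"older continuous on $(0,\infty)\times\RR^d$. On the open set $D:=\{p>0\}$, the matrix $A$ has a locally H\"older continuous, positive definite version.
\item There is exactly one law of a weak solution $\widehat X$ to \eqref{eq:SDE} having marginals $\mu_t$. Almost surely $(t,\widehat X(t))\in D$ for all $t>0$, and $\widehat X$ has the strong Markov property at positive stopping times.
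\item With the version of $A$ in (1), and for each $s>0$, every weak solution on $[s,\infty)$ with initial law $\mu_s$ has the law of $\widehat X$.
\end{enumerate}
\end{thm}

\begin{exmp}[Rough volatility with a local factor]
Theorem \ref{thm:Unb} applies when $\alpha(t)=e^{U(t)}\sigma(t,X(t))$ and $|\beta|\le C(1+|\alpha|)$. Here $\sigma$ is any bounded, uniformly elliptic, H\"older continuous matrix, and $U$ is a fractional Brownian motion with any Hurst index and any correlation with $W$.
\end{exmp}

\subsection{Connections with previous research on mimicking and martingale problems}

\subsubsection{Uniqueness of the mimicking process}
The theorems in \cite{Gyongy,BS} assert existence only. A. Bentata and R. Cont \cite{BC} obtain uniqueness and the Markov property by assuming continuity of the mimicking coefficients, and verify this for certain functions of Markov processes. The results of \cite{FP} assume H\"older continuity. L. Beznea, I. C\^impean, and M. R\"ockner \cite{BCR} derive Markov properties under a uniqueness hypothesis for the forward equation.

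Regularity can be checked for special models. For example, V. Lucic \cite{Lucic} does this for a perfectly correlated Heston model. It can also be created by adding an independent Gaussian noise, which changes the marginals \cite{PRS}. We know of no earlier theorem that gives well-posedness of \eqref{eq:SDE} for a general It\^o process in $\RR^d$ from time regularity of its coefficients.

\subsubsection{Regularity of marginal distributions}
Freezing the coefficients over a short final interval is the method of N. Fournier and J. Printems \cite{FoP} for proving that a density exists. It was developed further by A. Debussche and M. Romito \cite{DR} and by V. Bally and L. Caramellino \cite{BaC}. We use it in \S\ref{sec:Unb}. Since \eqref{eq:Coeff} is a quotient of densities, the errors must here be controlled relative to the local mass. That a diffusion avoids the zeros of its density is familiar for Nelson's processes \cite{MZ}.

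The extremal scale argument in Lemma \ref{lem:Growth} is borrowed from the theory of doubling for parabolic equations; see \cite{SY,Esc}.

\subsubsection{Martingale problems}
In the interior, we use the theory of D. W. Stroock and S. R. S. Varadhan \cite{SV} and N. V. Krylov's estimates \cite{K07} for coefficients with vanishing mean oscillation. The theorems on square-root diffusions in \cite{ABBP,BP,FP} require at least continuity of the coefficients up to the boundary, which Theorem \ref{thm:Reg} does not provide. We instead weigh the number of excursions near the boundary against the H\"older exponent of a solution to the backward equation. This has some kinship with Hopf's lemma and with M. V. Safonov's uniqueness theorem \cite{Saf}.

\subsection{Future research}
We do not know whether \eqref{eq:Cont} can be replaced by almost sure continuity of the paths of $Y$. Theorem \ref{thm:Unb} does not exclude solutions that start at time zero and have different marginals. Boundary degeneracy combined with unbounded $\Sigma$ also remains open.

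\subsection{Outline of the article}
In \S\ref{sec:Prelim}, we state the results that we quote. We prove Theorem \ref{thm:Reg} in \S\ref{sec:Reg} and Theorem \ref{thm:Main} in \S\ref{sec:MP}. Section \ref{sec:Unb}, which is independent of those two sections, contains the proof of Theorem \ref{thm:Unb}.

\section{Notation and results on diffusion processes}
\label{sec:Prelim}
We write $x=(x',x_d)$, and $B(x,r)$ for a Euclidean ball. The seminorm $[u]_\gamma$ is the H\"older seminorm for the \emph{Euclidean} distance in $(t,x)$. The space $W^{1,2}_q$ consists of the functions for which $u,u_t,Du,D^2u\in L^q$. The centered Gaussian density with covariance $\Sigma$ is $g_\Sigma$.

\begin{thm}[Existence of a mimicking process]
\label{thm:BS}
\cite[Corollary 3.7]{BS}
If $\EE\int_0^t(|\beta|+|\alpha|)\,ds<\infty$ for all $t$, then \eqref{eq:SDE} has a weak solution with marginals $\mu_t$.
\end{thm}

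\begin{thm}[Estimates for non-degenerate It\^o processes]
\label{thm:Krylov}
\cite[\S\S2.3, 2.10]{K80}, \cite{KS}
Suppose that an It\^o process obeys $|\beta|\le\Lambda$ and $\Lambda^{-1}I\le\alpha\le\Lambda I$ between stopping times $\sigma\le\tau\le\sigma+\Lambda$. Then
\begin{equation}
\label{eq:Krylov}
\EE\Big[\int_\sigma^\tau|F(t,X(t))|\,dt\,\Big|\,\sF_\sigma\Big]\le C(d,\Lambda)\|F\|_{L^{d+1}},
\end{equation}
and It\^o's formula holds on $[\sigma,\tau]$ for continuous functions in $W^{1,2}_{d+1,\loc}$.

Suppose instead that $X(0)\in B(0,1/2)$ and that these bounds hold until $X$ leaves $B(0,1)$. If $\Gamma\subset(\delta,1/\delta)\times B(0,1/2)$ is compact and has measure at least $\delta$, then $(t,X(t))$ hits $\Gamma$ before $X$ leaves $B(0,1)$ with probability at least $c(d,\Lambda,\delta)>0$.
\end{thm}

By summing over successive visits, one obtains \eqref{eq:Krylov} for degenerate processes when $F$ is supported in a compact set near which the bounds hold.

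\begin{thm}[Coefficients with vanishing mean oscillation]
\label{thm:VMO}
\cite{K07}
Let $\mathscr L=\frac12\sum A_{ij}\partial_{x_i}\partial_{x_j}+\sum b_i\partial_{x_i}$ have bounded Borel coefficients on $\RR\times\RR^d$. Suppose that $A$ is uniformly elliptic and that its mean oscillation on parabolic cylinders tends to zero, uniformly, with their radius. Then the martingale problem for $\mathscr L$ is well-posed. For $1<q<\infty$, $Q=(0,1)\times B(0,1)$, and $Q'=(0,1/2)\times B(0,1/2)$, we have
\[
\|u\|_{W^{1,2}_q(Q')}\le C\big(\|u_t+\mathscr Lu\|_{L^q(Q)}+\|u\|_{L^q(Q)}\big),
\]
where $C$ depends only on $d$, $q$, the bounds, and the modulus of mean oscillation.
\end{thm}

The last inequality is the usual localization of the global estimate in \cite{K07}. Given $\gamma'<1$, the norm on its left controls $[u]_{\gamma'}$ when $q$ is large.

\begin{thm}[Degenerate operators with regular coefficients]
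\label{thm:FP}
\cite[Theorems 2.5 and 3.4, Proposition 3.5]{FP}, \cite{FP2}
In the degenerate case, let $(a,b)$ be admissible and continuous. Then the martingale problem for $\sA_t$ has a solution from every point. Suppose in addition that $(a,b)$ is smooth and constant outside a compact set, and that $f$ is smooth with compact support in $[0,T)\times\overline\HH$. Then there is a bounded, Lipschitz continuous solution $u$ to
\[
u_t+\sA_tu=-f\quad\text{on }[0,\infty)\times\HH,\qquad u=0\quad\text{for }t\ge T,
\]
and $u(t,X(t))+\int^tf(r,X(r))\,dr$ is a martingale for every solution $X$ to the martingale problem.
\end{thm}

We also use the standard theory of martingale problems \cite[Chapters 6 and 10]{SV}, \cite[\S\S4.4, 4.6]{EK}. Solutions are exactly the laws of weak solutions to the stochastic differential equation, and conditioning a solution at a stopping time yields a solution. Uniqueness of the one-dimensional marginals from every starting point implies uniqueness in law, and well-posedness implies measurability in the starting point and the strong Markov property. Uniqueness holds if, near each point, the coefficients agree with those of a well-posed problem.

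\section{Regularity of the mimicking coefficients}
\label{sec:Reg}
In this section, Assumption \ref{as:B} is in force. We magnify the law of $X$ near a point. In the limit the value of $Y$ is frozen, and a Liouville theorem identifies the limiting measure separately for each frozen value.

\subsection{Polynomial growth of the marginal distributions}
Let $P_0=(t_0,x_0)$ belong to a compact set $\sK\subset[0,\infty)\times\sO$, and let $0<h\le1$. Constants may depend on $\sK$, but not on $P_0$ or $h$. We write $\ell=\ell_{x_0}$ and $B_h=B_h(x_0)$, and note that
\[
\sqrt M\,\ell(h)\le\ell(Mh)\le M\ell(h)\qquad\text{for }M\ge1 .
\]
The rescaled process
\begin{equation}
\label{eq:Z}
Z(t):=\frac{X(t_0+ht)-x_0}{\ell(h)},\qquad \sG_t:=\sF_{t_0+ht},
\end{equation}
has drift $\lambda\beta$ and diffusion matrix $v(Z)\Sigma$, where $\lambda:=h/\ell(h)\in(0,1]$. Here $v(z)=1-\lambda^2+\lambda z_d$ in the degenerate case, and $v=1/(1+h)$ in the non-degenerate case. Set $w_N(z):=(1+|z|^2)^{-N}$. The first lemma uses only Assumption \ref{as:B} (1) and (2).

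\begin{lem}[Tail and support estimates]
\label{lem:Basic}
Let $N,R,M\ge1$, and consider rescaled times in $[-M,M]\cap[-t_0/h,\infty)$.
\begin{enumerate}
\item There is a constant $C=C(N,M)$ such that $e^{-Ct}w_N(Z(t))$ is a supermartingale.
\item If $t-s\ge1/M$ then, on $\{|Z(s)|\le R\}$, with $\sG_s$-conditional probability at least $c(R,M)>0$, we have $Z(t)\in B(e_d/2,1/8)$ and $|Z|\le R+2$ on $[s,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
The drift of $Z$ is bounded by $C(1+|Z|)$. Its diffusion matrix is bounded by $C(1+|Z|^2)$: use Assumption \ref{as:B} (2) if $|X-x_0|\le1$, and the bound $|\alpha|\le C|X-x_0|^2$ otherwise. It\^o's formula gives (1).

For (2), let $\eta\le1/4$ be small, and suppose first that $v(Z(s))<\eta$. Then we are in the degenerate case and $\lambda\ge1/(3R)$. While $v(Z)\le\eta$, we have $X_d=hv(Z)/\lambda^2\le9R^2\eta\le\nu$, so the drift of $v(Z)$ is at least $\nu/(9R^2)$. Let $\tau$ be the first time that $v(Z)=\eta$ or $|Z-Z(s)|=1$. Conditionally on $\sG_s$, the mean of $\tau-s$ is $O(\eta)$ and the mean of $|Z(\tau)-Z(s)|$ is $O(\sqrt\eta)$. Fix $\eta$ so that, with probability at least $1/2$, the first alternative occurs and $\tau\le s+1/(2M)$. If $v(Z(s))\ge\eta$, put $\tau:=s$.

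Let $\psi$ be the affine path from $Z(\tau)$ at time $\tau$ to $e_d/2$ at time $t$. Since $v(e_d/2)\ge1/2$, we have $v\ge\eta/2$ within distance $\rho:=\eta/2$ of this path. Put $G:=\rho^2-|Z-\psi|^2$. While $G>0$, the drift of $G^2$ is at least
\[
c(\rho^2-G)-CG\ge-C'G^2 .
\]
Hence $e^{C'r}G^2(r)$, stopped when $G=0$, is a submartingale. It follows that $G$ stays positive until time $t$ with probability bounded below.
\end{proof}

From now on $\sK\subset(0,\infty)\times\sO$. Define
\[
\Phi(h):=\sup\{\mu_t(B_h):t\ge0,\ |t-t_0|\le h\}.
\]

\begin{lem}[Polynomial growth]
\label{lem:Growth}
There are positive constants $C,N_0,h_0$ such that
\[
\Phi(h)\ge h^{N_0}/C\quad\text{and}\quad\Phi(Rh)\le CR^{N_0}\Phi(h),\qquad\forall\,h\le h_0,\ R\ge1 .
\]
\end{lem}

\begin{proof}
Choose $h_0\le1$ with $3h_0\le t_0$ on $\sK$, and put $\varphi(h):=\mu_{t_0-h}(B_h)\le\Phi(h)$. Lemma \ref{lem:Basic} (2) gives
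\begin{equation}
\label{eq:Supp}
\mu_{t_0-2h}(B_{Mh})\le C_M\varphi(h),\qquad h\le h_0 .
\end{equation}
Taking $M=2$, we find an $N_0\ge1$ such that $\varphi(2h)\le2^{N_0}\varphi(h)$. Lemma \ref{lem:Basic} (2), applied from the initial time, shows that $\varphi\ge c$ on $[h_0/2,h_0]$. Thus $\varphi(h)\ge ch^{N_0}$.

Outside $B_{2^{i-1}Mh}$, we have $w_N(Z)\le(2^{i-1}M)^{-N}$. Conditioning at time $t_0-2h$ and using Lemma \ref{lem:Basic} (1), we obtain
\begin{equation}
\label{eq:Tail}
\Phi(h)\le\mu_{t_0-2h}(B_{Mh})+C_N\sum_{i\ge1}(2^iM)^{-N}\Phi(2^iMh),
\end{equation}
with $C_N$ independent of $M$. Take $N=N_0+1$, let $M$ be a power of two, and put
\[
S:=\sup_{j\ge0}2^{-jN_0}\Phi(2^jh)<\infty .
\]
If $2^jh\le h_0$, then \eqref{eq:Supp} and \eqref{eq:Tail}, at scale $2^jh$, give
\[
2^{-jN_0}\Phi(2^jh)\le C_M\varphi(h)+C_NS/M .
\]
If $2^jh>h_0$, the left-hand side is at most $(h/h_0)^{N_0}\le C\varphi(h)$. Choosing $M\ge2C_N$ yields $S\le C\varphi(h)$.
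\end{proof}

\subsection{A Liouville theorem for the frozen processes}
For constant $y=(\Sigma,\beta)$, with $\Sigma$ positive definite, we consider two diffusions.
\begin{itemize}
\item The \emph{interior model} is $dZ=\Sigma^{1/2}dW$ on $\RR^d$. For it, we set $\pi_y(dz):=dz$ and $\ell(L):=\sqrt L$.
\item The \emph{boundary model} is $dZ=\beta\,dt+\sqrt{Z_d}\,\Sigma^{1/2}dW$ on $\overline\HH$, where $\beta_d>0$. For it, we set $\pi_y(dz):=z_d^{\theta-1}dz$, where $\theta=\theta(y):=2\beta_d/\Sigma_{dd}$, and $\ell(L):=L$.
\end{itemize}

\begin{lem}[Transition kernels]
\label{lem:Kernel}
Both models are well-posed. Their transition kernels have the form $k_L(z,\bar z)\,\pi_y(d\bar z)$, where
\[
k_L(z,\bar z)=L^{-\kappa}k_1\big(z/\ell(L),\bar z/\ell(L)\big)
\]
for a constant $\kappa$. The function $k_1$ is continuous and strictly positive on the square of the closed state space. For every $N$, we have $k_1(z,\bar z)\le C_Nw_N(z)$ when $\bar z$ lies in a bounded set.
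\end{lem}

\begin{proof}
Only the boundary model requires proof, and by scaling we may take $L=1$. The process $U:=4Z_d/\Sigma_{dd}$ is a squared Bessel process of dimension $2\theta$. Let $J:=\int_0^1U\,dt$ and $\varrho:=(\Sigma_{id}/\Sigma_{dd})_{i<d}$. Given the path of $U$, the process $Z'-\varrho Z_d$ is Gaussian. At time one, it has mean $z'-\varrho z_d+\beta'-\varrho\beta_d$ and covariance $J\Sigma^\perp$, for a fixed positive definite matrix $\Sigma^\perp$. In particular, the law of $Z$ is unique.

By \cite[Corollaries XI.1.4 and XI.3.3]{RY}, the joint law of $(U(1),J)$ given $U(0)=u$ is $\bar u^{\theta-1}d\bar u\,\Lambda_{u,\bar u}(dJ)$, where
\[
\int e^{-r^2J/2}\Lambda_{u,\bar u}(dJ)=\Big(\frac r{2\sinh r}\Big)^\theta
\exp\Big(-\frac{u+\bar u}2\,r\coth r\Big)\sum_{n\ge0}\frac{1}{n!\,\Gamma(n+\theta)}\Big(\frac{u\bar u\,r^2}{4\sinh^2r}\Big)^n .
\]
Thus $\Lambda_{u,\bar u}$ is non-zero and depends weakly continuously on $(u,\bar u)\in[0,\infty)^2$. The formula extends analytically to $r^2>-\pi^2$. For bounded $\bar u$, its right-hand side is at most $C(r/\sinh r)^\theta e^{-u/4}$ when $r\ge0$. It is at most $Ce^{-u/4}$ when $r^2=-1$, since $\cot1>1/2$. Consequently,
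\[
\int(J^m+J^{-m})\,\Lambda_{u,\bar u}(dJ)\le C_me^{-u/4},\qquad\forall\,m\ge0 .
\]
Up to a constant factor, $k_1$ is the integral against $\Lambda_{u,\bar u}$ of $g_{J\Sigma^\perp}(\Delta)$, where
\[
\Delta:=\bar z'-\varrho\bar z_d-z'+\varrho z_d-\beta'+\varrho\beta_d .
\]
Since $g_{J\Sigma^\perp}(\Delta)\le C_NJ^{-(d-1)/2}(1+J^N)w_N(\Delta)$, all the assertions follow.
\end{proof}

Write $\mathsf P_LF(t,z):=\EE_z[F(t+L,Z(L))]$ for the space-time semigroup of either model.

\begin{lem}[Liouville theorem]
\label{lem:Liouville}
Let $m$ be a non-negative measure on space-time, with $t\in\RR$, such that $\int(1+|t|+|z|)^{-N_1}dm<\infty$ for some $N_1$. If $m\mathsf P_L=m$ for all $L>0$, then $m$ is a constant multiple of $dt\,\pi_y(dz)$.
\end{lem}

\begin{proof}
After convolving in time with a smooth, compactly supported kernel, we may assume that $m=dt\,m_t(dz)$, that $m_t(|z|\le R)\le C(R+|t|)^{N_1}$ for $R\ge1$, and that $m_t=f(t,\cdot)\pi_y$, where
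\[
f(t,\bar z)=\int k_{2L+t}(z,\bar z)\,m_{-2L}(dz),\qquad\forall\,t>-2L .
\]
We may also assume that $m\neq0$. Put
\[
\Psi(L):=\sup_{|t|\le L}m_t(|z|\le\ell(L)),\qquad N_2:=N_1+1 .
\]
By nearly maximizing $\Psi(L)L^{-N_2}$ over $L\ge L_0$, we find arbitrarily large $L$ such that $0<\Psi(RL)\le2R^{N_2}\Psi(L)$ for all $R\ge1$.

Inequality \eqref{eq:Tail} holds for $m_t$ and $\Psi$, with the same proof, and its constants do not depend on the scale. Take $N=N_2+1$ there. We get an $M$, independent of the selected $L$, such that
\[
m_{-2L}(|z|\le\ell(ML))\ge\Psi(L)/2 .
\]
Let $\bar m_L$ be the image of $m_{-2L}/\Psi(L)$ under $z\mapsto z/\ell(2L)$. Then $\bar m_L(|z|\le M)\ge1/2$, and $\bar m_L(|z|\le R)\le CR^{2N_2}$ for $R\ge1$. By Lemma \ref{lem:Kernel},
\[
\frac{f(t,\bar z)}{f(0,0)}=\Big(1+\frac t{2L}\Big)^{-\kappa}\,
\frac{\int k_1\big(z\,\ell(2L)/\ell(2L+t),\ \bar z/\ell(2L+t)\big)\,\bar m_L(dz)}{\int k_1(z,0)\,\bar m_L(dz)} .
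\]
The denominator is bounded below. The difference of the two integrals tends to zero along the selected $L$, by the continuity and decay of $k_1$. Hence $f$ is constant.
\end{proof}

\subsection{Blow-up limits and the proof of Theorem \ref{thm:Reg}}
Let $(t_n,x_n)\in\sK$ and $h_n\to0$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $h_n/\varpi(x_n)\to0$. Then $\lambda\to0$, and $v\to1$ locally uniformly.
\item[(ii)] We are in the degenerate case and $x_n\in\partial\HH$. Then $\lambda=1$ and $v(z)=z_d$.
\end{enumerate}
We use the interior model in case (i) and the boundary model in case (ii). Let $Z_n$ be given by \eqref{eq:Z}, and let $Y_n(t):=Y(t_n+h_nt)$. Write $\Phi_n$ for the corresponding value of $\Phi(h_n)$. Define measures $m_n$ by
\[
m_n(F):=\Phi_n^{-1}\int\EE\big[F(t,Z_n(t),Y_n(t))\big]\,dt .
\]
There is a compact set $\sY$ such that, for each $R$ and all large $n$, we have $Y_n(t)\in\sY$ whenever $|t|+|Z_n(t)|\le R$. In case (ii), we may take $\beta_d\ge\nu$ on $\sY$.

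We record two estimates. First, Lemma \ref{lem:Growth} gives
\[
\Phi_n^{-1}\PP(|Z_n(t)|\le R)\le C(R^2+|t|)^{N_0},\qquad R\ge1 .
\]
With $N:=N_0+1$ it follows that, locally uniformly in $t$,
\begin{equation}
\label{eq:Far}
\Phi_n^{-1}\EE\big[w_N(Z_n(t));\,|Z_n(t)|\ge R\big]\le C/R .
\end{equation}
Second, \eqref{eq:Cont} and the bound $\Phi_n\ge ch_n^{N_0}$ have the following consequence. Given $L,R,\eta$, there is an event in $\sG_t$ of probability $o(\Phi_n)$, locally uniformly in $t$, off which $|Z_n(t)|\le R$ implies
\begin{equation}
\label{eq:Good}
\EE\Big[1\wedge|Y_n(t+L)-Y_n(t)|+\int_0^L1\wedge|Y_n(t+r)-Y_n(t)|\,dr\,\Big|\,\sG_t\Big]\le\eta .
\end{equation}
Indeed, let $G$ be the event that $|Z_n(t)|\le R$ and that the conditional mean of the integral exceeds $\eta/2$. Using \eqref{eq:Cont} for each $r$, with threshold $\eta/(4L)$, gives $\eta\PP(G)/2\le\eta\PP(G)/4+O(h_n^{N})$. The other term is covered by \eqref{eq:Cont} directly.

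\begin{prop}[Blow-up limits]
\label{prop:Blow}
Along a subsequence, $m_n$ converges vaguely to $dt\,\pi_y(dz)\,\Pi(dy)$, where $\Pi$ is a finite, non-zero measure on $\sY$.
\end{prop}

\begin{proof}
The growth bound yields a subsequential vague limit $m$ of polynomial growth. By the definition of $\Phi_n$ and Lemma \ref{lem:Basic} (1), we have $\Phi_n^{-1}\EE[w_N(Z_n(t))]\ge c$ for $t\in[-2,-1]$. Together with \eqref{eq:Far}, this shows that $m\neq0$.

Let $F$ be continuous with compact support, and let $\mathsf P_L$ act on $F(\cdot,\cdot,y)$ as the semigroup of the model with parameter $y$. Consider a sequence of processes of the form \eqref{eq:Z}, in case (i) or (ii), whose initial values $(Z,Y)$ converge in probability to a point $(z,y)$ with $y\in\sY$. Suppose that they obey \eqref{eq:Good} with $\eta\to0$. Their laws are tight, and each limit solves the martingale problem of the model with parameter $y$, which is well-posed. The same reasoning shows that $\mathsf P_LF$ is continuous.

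Arguing by contradiction, and conditioning on events in $\sG_t$, we conclude that
\[
\EE\big[F(t+L,Z_n(t+L),Y_n(t+L))\mid\sG_t\big]-\mathsf P_LF(t,Z_n(t),Y_n(t))
\]
is uniformly small on $\{|Z_n(t)|\le R\}$ when \eqref{eq:Good} holds with small $\eta$ and $n$ is large. By Lemma \ref{lem:Basic} (1) and \eqref{eq:Far}, the event $\{|Z_n(t)|\ge R\}$ contributes $O(1/R)$ to $m_n(F)$. The region $\{|z|\ge R\}$ likewise contributes $O(1/R)$ to $m(\mathsf P_LF)$. Letting $n\to\infty$, then $\eta\to0$, and then $R\to\infty$, we obtain $m(F)=m(\mathsf P_LF)$.

Now disintegrate $m$ with respect to $y$. Since $\mathsf P_L$ does not change $y$, almost every fiber measure has polynomial growth and is invariant under $\mathsf P_L$ for all rational $L$. By continuity, it is invariant for all $L$. Lemma \ref{lem:Liouville} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Reg}]
By \eqref{eq:Krylov}, the measure $dt\,\mu_t(dx)$ has a density $p$ in the interior of $\sO$. Let $\psi(y)$ be either $1$ or a coordinate of $y$, truncated continuously outside $\sY$. In the region under consideration, the measure $dt\,\EE[\psi(Y(t));X(t)\in dx]$ has density $p^\psi=\psi(\bar Y)p$. Let $p_n^\psi$ be the corresponding density in the rescaled variables, divided by $\Phi_n$.

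\emph{Step 1 (Strong convergence in case (i)).} Let $Q:=(-1,1)\times B(0,1)$, and let $F$ be a Borel function supported in $Q$, with $|F|\le1$. For a matrix $\Sigma$ occurring in $\sY$, put
\[
u^\Sigma(t,z):=\int_t^\infty\big(g_{(r-t)\Sigma}*F(r,\cdot)\big)(z)\,dr .
\]
For $t\ge-2$, we have $|u^\Sigma|\le Cw_N$ and $|Du^\Sigma|\le C$. The Calder\'on--Zygmund inequality gives $\|D^2u^\Sigma\|_{L^{2d+2}}\le C$.

On $\{|Z_n(-2)|<R\}$, condition on $\sG_{-2}$ and apply It\^o's formula to $u^\Sigma(t,Z_n(t))$, with $\Sigma=\Sigma_n(-2)$. Stop at the time $\tau$ that is the smaller of $1$ and the exit time from $B(0,R)$. By the Cauchy--Schwarz inequality and \eqref{eq:Krylov}, the conditional mean of the drift, apart from the term $-F$, is at most
\[
C_R\,\EE\Big[\int_{-2}^\tau|v(Z_n)\Sigma_n(t)-\Sigma_n(-2)|^2\,dt\,\Big|\,\sG_{-2}\Big]^{1/2}+C_R\lambda .
\]
This is small by \eqref{eq:Good}, which also lets us replace $\psi(Y_n(t))$ by $\psi(Y_n(-2))$. Paths that start outside $B(0,R)$, or leave it, contribute $O(1/R)$ after division by $\Phi_n$, by Lemma \ref{lem:Basic} (1), \eqref{eq:Far}, and the growth bound. All these estimates are uniform in $F$. Hence
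\[
\limsup_{n\to\infty}\|p_n^\psi-q_n^\psi\|_{L^1(Q)}\le C/R,
\]
where
\[
q_n^\psi(t,z):=\Phi_n^{-1}\EE\big[\psi(Y_n(-2))\,g_{(t+2)\Sigma_n(-2)}(z-Z_n(-2));\,|Z_n(-2)|<R\big].
\]
For fixed $R$, the functions $q_n^\psi$ are uniformly bounded and uniformly Lipschitz on $Q$. Therefore $\{p_n^\psi\}$ is relatively compact in $L^1(Q)$. By Proposition \ref{prop:Blow}, along a subsequence it converges to the constant $\int\psi\,d\Pi$, which is positive when $\psi=1$.

Because the sequence $(t_n,x_n,h_n)$ was arbitrary, we have
\begin{equation}
\label{eq:Flat}
\int_{Q_h(P)}\big|p^\psi-(p^\psi)_{Q_h(P)}\big|\le o(1)\int_{Q_h(P)}p\qquad\text{as }h/\varpi(x)\to0,
\end{equation}
uniformly for $P\in\sK$. Also, the rescaled functions $\bar Y$, which are bounded, converge in measure on $Q$ to a constant along the subsequence. This proves \eqref{eq:F1}.

\emph{Step 2 (Strong convergence in case (ii)).} Let $\sC\subset\RR\times\HH$ be compact. Cover it by the boxes of a grid with side $\delta$ in time and $c\sqrt\delta$ in space. Choose $c$ so that each box lies in the cylinder $Q_\delta$ about its center. These cylinders have bounded overlap, uniformly in $\delta$.

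Estimate \eqref{eq:Flat} is invariant under the dilation of $(t,x)$ by $h_n$, and we may apply it with a slightly larger compact set in place of $\sK$. Hence $p_n^\psi$ differs in $L^1(\sC)$ from a step function on the grid by a quantity that tends to zero with $\delta$, uniformly for large $n$. So $\{p_n^\psi\}$ is relatively compact in $L^1_{\loc}(\RR\times\HH)$.

By Proposition \ref{prop:Blow}, along a subsequence it converges to $\int\psi(y)z_d^{\theta(y)-1}\Pi(dy)$, which is positive when $\psi=1$. The rescaled functions $\bar Y$ therefore converge in $L^1_{\loc}(\RR\times\HH)$ to a function of $z_d$ alone. This proves \eqref{eq:F2}.
\end{proof}

\section{Martingale problem and the mimicking theorem}
\label{sec:MP}
In this section, $X$ denotes a solution to the martingale problem under discussion, and we write $\mathsf X(t):=(t,X(t))$. We call $x_d$ the \emph{height} of the point $(t,x)$.

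\subsection{Existence of solutions}

\begin{lem}[Existence for admissible coefficients]
\label{lem:Exist}
If $(a,b)$ is admissible, then the martingale problem for $\sA_t$ has a solution from every point.
\end{lem}

\begin{proof}
Mollify $(a,b)$, using kernels that sample only later times and greater heights. This gives continuous pairs, admissible with common constants, that converge almost everywhere. Their martingale problems have solutions, by Theorem \ref{thm:FP} or by \cite{SV}, and the laws of those solutions are tight.

In the degenerate case, fix a bounded region and a small $\vartheta>0$. In that region, $\sA_t(x_d+\eta)^{1-\vartheta}$ is at least $c(x_d+\eta)^{-\vartheta}$ near the boundary, and at least $-C$ elsewhere. So the expected time spent at heights below $\eta$, before leaving the region, is at most $C\eta^\vartheta$. In compact subsets of the interior, \eqref{eq:Krylov} holds uniformly. Both bounds pass to weak limits. By Egorov's and Lusin's theorems, they allow us to pass to the limit in the martingale identity.
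\end{proof}

\subsection{Uniqueness of solutions near the boundary}
In this subsection, we consider the degenerate case. We call $(a,b)$ a \emph{boundary chart} if it equals $(I,e_d)$ outside a compact subset of $(0,\infty)\times\overline\HH$, if the function $\bar Y=(a,b)$ obeys \eqref{eq:F1} and \eqref{eq:F2}, and if, for some $\nu\in(0,1/2]$,
\begin{equation}
\label{eq:Chart}
\nu I\le a\le\nu^{-1}I,\qquad|b|\le\nu^{-1},\qquad b_d\ge\nu\quad\text{everywhere}.
\end{equation}
Put $\vartheta:=\nu^2$, and fix exponents with $1-\vartheta<\gamma<\gamma'<1$.

Let $X$ start from $P=(s,x)$, and let $\eta>0$. Define $\tau_0:=s$ and
\[
\sigma_k:=\inf\{t\ge\tau_{k-1}:X_d(t)\le\eta\},\qquad\tau_k:=\inf\{t\ge\sigma_k:X_d(t)\ge2\eta\}.
\]
For a bounded stopping time $S\ge s$, let $\sN$ be the number of $k$ with $\sigma_k<S$. Let $\sH$ be the complement in $[s,S]$ of the intervals $[\sigma_k,\tau_k]$.

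\begin{lem}[Excursions near the boundary]
\label{lem:Exc}
Suppose that \eqref{eq:Chart} holds. Then, with constants depending only on $d$ and $\nu$:
\begin{enumerate}
\item If $\sigma$ is a finite stopping time with $X_d(\sigma)\le\rho$, and $\tau$ is the first subsequent time at which $X_d=\rho$, then $\EE[\sup_{[\sigma,\tau]}|\mathsf X-\mathsf X(\sigma)|\mid\sF_\sigma]\le C\rho$.
\item We have $\EE\sN\le C\eta^{\vartheta-1}\EE[(X_d(S)+\eta)^{1-\vartheta}]$.
\item Let $u\in W^{1,2}_{d+1,\loc}((0,\infty)\times\HH)$ be bounded, with $[u]_\gamma<\infty$, and put $g:=u_t+\sA_tu$. If $\EE\int_\sH|g(\mathsf X)|\,dt<\infty$, then
\[
\Big|\EE u(\mathsf X(S))-u(P)-\EE\int_\sH g(\mathsf X)\,dt\Big|\le C[u]_\gamma\,\eta^\gamma\,\EE\sN .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $b_d\ge\nu$, the conditional mean of $\tau-\sigma$ is at most $\rho/\nu$. The diffusion matrix is $O(\rho)$ on $[\sigma,\tau]$, so Doob's inequality gives (1).

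For (2), observe that
\[
\sA_tx_d^{1-\vartheta}=(1-\vartheta)x_d^{-\vartheta}\big(b_d-\tfrac12\vartheta a_{dd}\big)\ge0\quad\text{on }\HH .
\]
Thus the increments of $X_d^{1-\vartheta}$ over the components of $\sH$ have non-negative mean. Its increment over each interval $[\sigma_k,\tau_k]$ is at least $c\eta^{1-\vartheta}$. Sum these increments up to $S$, or up to $\tau_k$ if $\sigma_k<S<\tau_k$. The height at the final time is at most $X_d(S)\vee2\eta$, which gives (2).

For (3), apply It\^o's formula on the components of $\sH$. On each of the remaining intervals, (1) and Jensen's inequality bound the conditional mean of the absolute increment of $u(\mathsf X)$ by $C[u]_\gamma\eta^\gamma$.
\end{proof}

We now approximate a boundary chart $\bar Y=(a,b)$. Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\bar Y^n$ be the mollification of $\bar Y$ at scale $n^{-2}$, and put
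\[
(a_n,b_n):=\chi(nx_d)\bar Y^n+(1-\chi(nx_d))(I,e_d).
\]
These pairs are smooth, obey \eqref{eq:Chart}, and converge to $(a,b)$ almost everywhere. They obey \eqref{eq:F1} and \eqref{eq:F2} \emph{uniformly in $n$}, for two reasons. First, the factor $\chi(nx_d)$ is invariant under tangential translations, and $x_d$ times its derivative is bounded. Second, where this factor is non-zero, $\bar Y^n$ is an average of translates of $\bar Y$ by at most $x_d/n$. Because the coefficients are constant outside a fixed compact set, both limits are also uniform in the base point.

Fix $f\in C_0^\infty([0,T)\times\overline\HH)$. Let $u_n$ be the solution given by Theorem \ref{thm:FP} for the coefficients $(a_n,b_n)$. Note that $|u_n|\le T\|f\|_\infty$.

\begin{prop}[H\"older estimate up to the boundary]
\label{prop:Holder}
We have $\sup_n[u_n]_\gamma<\infty$.
\end{prop}

\begin{proof}
We omit the index $n$; no constant below depends on it. Put $H:=[u]_\gamma+C_f$, where $C_f\ge1+\|f\|_\infty$ is chosen in Step 1. This is finite because $u$ is bounded and Lipschitz.

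\emph{Step 1 (Interior estimate).} Let $P=(t,x)$ have height $\rho>0$. The dilation of $(t,x)$ by $1/\rho$ preserves the form of the equation and replaces $f$ by $\rho f$. It turns $[t,t+\rho)\times B(x,\rho/2)$ into a cylinder of unit size. On that cylinder the operator is uniformly parabolic and, by \eqref{eq:F1}, has a fixed modulus of mean oscillation.

Since $f$ has compact support, we can choose $C_f$ so that $\rho|f|\le C_f\rho^\gamma$ on each such cylinder. Theorem \ref{thm:VMO}, applied to $u-u(P)$, bounds the dilated $W^{1,2}_q$ norm by $C_qH\rho^\gamma$. In particular, if $P'$ is not earlier than $P$, then
\begin{equation}
\label{eq:Int}
|u(P')-u(P)|\le C_1L^{\gamma-\gamma'}H|P'-P|^\gamma\qquad\text{whenever }\rho\ge L|P'-P|\text{ and }L\ge8 .
\end{equation}

\emph{Step 2 (Tangential estimate).} We claim that, for each $\delta>0$, there is a constant $C_\delta$ such that
\begin{equation}
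\label{eq:Tan}
|u(P+\zeta)-u(P)|\le(\delta H+C_\delta)|\zeta|^\gamma\qquad\text{for all $P$ and all tangential }\zeta .
\end{equation}
By symmetry, we may assume that the time component of $\zeta$ is non-negative. Since $u$ is bounded, it suffices to obtain the bound $\delta H|\zeta|^\gamma$ when $\eps:=|\zeta|$ is small.

Choose $L\ge8$ with $C_1L^{\gamma-\gamma'}\le\delta/4$. By \eqref{eq:Int}, we may assume that $P$ has height less than $L\eps$. Dilate by $1/\eps$ about the boundary point below $P$, and divide $u$ by $H\eps^\gamma$. In the new variables,
\[
|\zeta|=1,\qquad[u]_\gamma\le1,\qquad|f|\le\eps^{1-\gamma},
\]
and \eqref{eq:Chart} still holds. The function $U:=u(\cdot+\zeta)-u$ satisfies $|U|\le1$ and $[U]_\gamma\le2$. By \eqref{eq:Int}, $|U|\le\delta/4$ at height $L$.

Run the diffusion from $P$ until the first time $S$ at which $X_d=L$ or $|\mathsf X-P|=R$. By Lemma \ref{lem:Exc} (1), the second alternative has probability at most $CL/R$. Choose $R$ so that this is at most $\delta/4$. Then $|\EE U(\mathsf X(S))|\le\delta/2$. By Lemma \ref{lem:Exc} (2) and (3), for $\eta\le1$,
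\[
|U(P)|\le\frac\delta2+CL^{1-\vartheta}\eta^{\gamma+\vartheta-1}+\EE\int_\sH|g(\mathsf X)|\,dt,\qquad g:=U_t+\sA_tU .
\]
Because $\gamma+\vartheta>1$, we can fix $\eta$ so that the second term is at most $\delta/4$.

For $t\in\sH$, the point $\mathsf X(t)$ lies in a compact set $\sC\subset\RR\times\HH$ that depends only on $\eta$, $L$, and $R$. On $\sC$, the equations for $u$ and $u(\cdot+\zeta)$ give
\[
|g|\le C\,|\bar Y(\cdot+\zeta)-\bar Y|\,\big(|Du|+|D^2u|\big)(\cdot+\zeta)+2\eps^{1-\gamma}.
\]
By Step 1, the derivatives on the right are bounded in $L^{2d+2}(\sC)$. By \eqref{eq:F2} and boundedness, the difference of the coefficients tends to zero in $L^{2d+2}(\sC)$ as $\eps\downarrow0$. Hence $\|g\|_{L^{d+1}(\sC)}\to0$.

The set $\sH$ has at most $\sN+1$ components, and \eqref{eq:Krylov} applies to each of them. So the last term is at most $\delta/4$ for small $\eps$. This proves \eqref{eq:Tan}.

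\emph{Step 3 (Conclusion).} Fix $L\ge8$ with $C_1L^{\gamma-\gamma'}\le1/2$. Let $\eps:=|P'-P|\le1$, where $P'$ is not earlier than $P$. If $P$ has height at least $L\eps$, then $|u(P')-u(P)|\le H\eps^\gamma/2$ by \eqref{eq:Int}.

Otherwise, run the diffusions from $P$ and from $P'$ until each reaches the height $\rho:=(L+1)\eps$. By Lemma \ref{lem:Exc} (1), this takes mean time at most $C\rho$. The two endpoints differ by a tangential vector of mean length at most $C\rho$. The martingale property in Theorem \ref{thm:FP}, together with \eqref{eq:Tan} and Jensen's inequality, gives
\[
|u(P')-u(P)|\le(\delta H+C_\delta)(C\rho)^\gamma+C\rho\|f\|_\infty .
\]
Choose $\delta$ so that $\delta(C(L+1))^\gamma\le1/2$. Pairs at distance greater than one are controlled by $\|u\|_\infty$. Altogether $[u]_\gamma\le H/2+C$, and hence $[u]_\gamma\le C_f+2C$.
\end{proof}

\begin{prop}[Well-posedness for a boundary chart]
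\label{prop:Chart}
The martingale problem associated with a boundary chart is well-posed.
\end{prop}

\begin{proof}
Existence follows from Lemma \ref{lem:Exist}. By Proposition \ref{prop:Holder} and Step 1 of its proof, a subsequence of $u_n$ converges locally uniformly, and weakly in $W^{1,2}_{q,\loc}$ of the interior, for a fixed large $q$. The limit $u$ is bounded, has $[u]_\gamma<\infty$, vanishes at time $T$, and solves $u_t+\sA_tu=-f$ almost everywhere.

Let $X$ be \emph{any} solution from $P=(s,x)$, where $s<T$, and apply Lemma \ref{lem:Exc} with $S=T$. We have $\EE\sN\le C\eta^{\vartheta-1}$, and the expected length of $[s,T]\setminus\sH$ is at most $C\eta\,\EE\sN$. Therefore
\[
\Big|u(P)-\EE\int_s^Tf(t,X(t))\,dt\Big|\le C\eta^{\gamma+\vartheta-1}+C\eta^\vartheta .
\]
Letting $\eta\downarrow0$ shows that $\EE\int_s^Tf(t,X(t))\,dt=u(P)$ for every solution. As $f$, $T$, and $P$ are arbitrary, the one-dimensional marginals are unique from every starting point. Uniqueness in law follows.
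\end{proof}

\subsection{Matching one-dimensional marginal distributions}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Existence follows from Lemma \ref{lem:Exist}. For uniqueness, we treat positive starting times first.

Let $P\in(0,\infty)\times\sO$, and let $\chi$ be a smooth cutoff function that equals one near $P$ and has small support. If $P$ is an interior point, then by \eqref{eq:F1} the pair $\chi(A,b)+(1-\chi)(I,0)$ satisfies the hypotheses of Theorem \ref{thm:VMO}. If $P$ is a boundary point, then by Theorem \ref{thm:Reg} the pair $\chi(a,b)+(1-\chi)(I,e_d)$ is a boundary chart, and Proposition \ref{prop:Chart} applies. By localization, there is exactly one solution $\PP^{s,x}$ from each $(s,x)$ with $s>0$.

Now consider the starting point $(0,x_0)$. Fix $T>0$ and a bounded continuous function $f$, and put
\[
u(s,x):=\EE^{s,x}[f(X(T))],\qquad0<s\le T .
\]
At positive times, $u(\mathsf X)$ is a martingale along every solution, and optional stopping holds by the strong Markov property. We claim that $u$ has a limit at $(0,x_0)$. Let
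\[
D_h:=\{(t,x)\in(0,h)\times\sO:|x-x_0|\le3\ell_{x_0}(h)\},
\]
and use the variables \eqref{eq:Z} with $t_0=0$. A point of $D_{h/16}$ has rescaled time less than $1/16$ and $|z|\le3/4$. By Lemma \ref{lem:Basic} (2), a solution from such a point lies in $B(e_d/2,1/8)$ at rescaled time $1/4$, without having left $D_h$, with probability at least $c$.

Let $\bar u$ be the midpoint of the range of $u$ on $D_h$. One of the sets $\{u\ge\bar u\}$ and $\{u\le\bar u\}$ fills at least half of the rescaled cylinder $(1/2,3/4)\times B(e_d/2,1/8)$. Since $v\ge1/4$ on $B(e_d/2,1/4)$, Theorem \ref{thm:Krylov} shows that the solution hits a compact subset of that set, before leaving $D_h$, with probability at least $c'>0$. Optional stopping gives
\[
\osc_{D_{h/16}}u\le(1-c'/2)\osc_{D_h}u
\]
for all small $h$, which proves the claim.

For any solution from $(0,x_0)$ and any $s\in(0,T)$, we have $\EE f(X(T))=\EE u(s,X(s))$. Letting $s\downarrow0$, we see that $\EE f(X(T))$ equals the limit of $u$ at $(0,x_0)$. Thus the one-dimensional marginals are unique from every starting point. This proves (1), and (2) follows.

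Finally, Assumption \ref{as:B} (1) and the condition $\EE|X(0)|<\infty$ give the integrability required in Theorem \ref{thm:BS}. The solution provided by that theorem has marginals $\mu_t$ and continuous paths, so it is $\sO$-valued. By uniqueness, it is the solution with initial law $\mu_0$. This proves (3).
\end{proof}

\section{It\^o processes with unbounded coefficients}
\label{sec:Unb}
In this section, $X$ is again the given It\^o process, and Assumption \ref{as:U} is in force. The marginals may now fail to have polynomial growth about a point. We show instead that their density vanishes to infinite order wherever it vanishes.

\subsection{H\"older continuity of the mimicking diffusion coefficient}
Let $V(t)$ denote one of the non-negative processes $1$, $e^*\alpha(t)e$ with $|e|=1$, and $|\alpha(t)^{-1}|$ (the operator norm). After halving $\gamma$, we have
\begin{equation}
\label{eq:V}
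\|V(t)\|_q\le C,\qquad\big\|\EE[\,|V(t)-V(s)|\mid\sF_s]\big\|_q\le C(t-s)^\gamma .
\end{equation}
For the last process, this follows from the bound
\[
|V(t)-V(s)|\le|\alpha(t)^{-1}|\,|\alpha(s)^{-1}|\,|\alpha(t)-\alpha(s)|
\]
and the conditional Cauchy--Schwarz inequality.

Let $\phi$ be a smooth probability density supported in $B(0,1)$ and positive on $\bar B(0,1/2)$, and let $\phi_r:=r^{-d}\phi(\cdot/r)$. Define
\[
p_r^V(t,x):=\EE[V(t)\phi_r(x-X(t))],\qquad M_t(x,r):=r^{-d}\mu_t(B(x,r)).
\]
Fix $0<t_0<T$. All estimates below are uniform for $t\in[t_0,T]$ and $x\in\RR^d$.

\begin{lem}[Comparison of consecutive scales]
\label{lem:Scale}
Let $0<\kappa\le\gamma/(24d)$ and $N\ge1$. Then, for all small $r$,
\begin{equation}
\label{eq:Scale}
|p^V_{r/2}-p^V_r|(t,x)\le Cr^{\kappa/2}p^V_r(t,x)+Cr^{\gamma/8}M_t(x,r^{1-3\kappa})+Cr^N .
\end{equation}
\end{lem}

\begin{proof}
Define $h$ by $r=h^{1/2+\kappa}$, so that $h\le r$. Put $s:=t-h$, $\eps:=\kappa/4$, and $R:=h^{1/2-\eps}$. We call a quantity \emph{negligible} if it is $O(h^m)$ for every $m$.

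Write $dX=\beta\,dt+\alpha^{1/2}dB$ for a Brownian motion $B$, and set
\[
\widetilde X:=X(s)+\alpha(s)^{1/2}(B(t)-B(s)),\qquad\Delta:=\EE\big[|X(t)-\widetilde X|\,\big|\,\sF_s\big].
\]
The inequality $|\alpha_1^{1/2}-\alpha_2^{1/2}|^2\le C|\alpha_1-\alpha_2|$ and the It\^o isometry give $\|\Delta\|_q\le Ch^{(1+\gamma)/2}$ for all $q$. Let $G\in\sF_s$ be the event on which
\[
\Delta\le h^{(1+\gamma)/2-\eps},\qquad\EE[\,|V(t)-V(s)|\mid\sF_s]\le h^{\gamma-\eps},\qquad V(s)+|\alpha(s)^{-1}|\le h^{-\eps}.
\]
By Chebyshev's inequality, $\PP(G^c)$ is negligible. By the Burkholder--Davis--Gundy inequality, so is the probability that $|X(t)-X(s)|$ or $|\widetilde X-X(s)|$ exceeds $R$.

Let $f$ be $\phi_r(x-\cdot)$ or $\phi_{r/2}(x-\cdot)$, and put $G':=G\cap\{|X(s)-x|\le2R\}$. The complement of $G'$ contributes negligibly to $\EE[V(t)f(X(t))]$ and to $\EE[V(s)f(\widetilde X)]$. On $G'$,
\[
\big|\EE[V(t)f(X(t))-V(s)f(\widetilde X)\mid\sF_s]\big|\le Cr^{-d}\big(h^{\gamma-\eps}+h^{\gamma/2-\kappa-2\eps}\big)\le Cr^{\gamma/4-d}.
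\]
Up to a negligible term, $\PP(G')\le\mu_t(B(x,3R))$. Since $3R\le r^{1-3\kappa}$ for small $r$, and $3\kappa d\le\gamma/8$, the total error is at most
\[
\mathscr E:=Cr^{\gamma/8}M_t(x,r^{1-3\kappa})+Cr^N .
\]

Given $\sF_s$, the density of $\widetilde X$ is $g:=g_{h\alpha(s)}(\cdot-X(s))$. On $G'$, we have $|D\log g|\le3Rh^{-1-\eps}$ in $B(x,r)$. Hence $g=(1+O(h^{\kappa/2}))g(x)$ on the support of $f$. For both choices of $f$, it follows that
\[
\EE[V(t)f(X(t))]=(1+O(r^{\kappa/2}))\,\EE[V(s)g(x);G']+O(\mathscr E).
\]
Comparing the two identities gives \eqref{eq:Scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Unb} (1)]
Let $S^V(r)$ be the supremum of $p_r^V$ over $[t_0,T]\times\RR^d$. For $\rho\ge r$, we have $\mu_t(B(x,\rho))\le\int_{B(x,2\rho)}p_r^1$, and so $M_t(x,\rho)\le CS^1(r)$. Thus \eqref{eq:Scale} gives
\[
S^1(r/2)\le(1+Cr^{\kappa/2})S^1(r)+Cr .
\]
By iteration, $S^1$ is bounded near zero, and hence $M_t$ is bounded. The same iteration now shows that each $S^V$ is bounded near zero. Consequently $|p^V_{r/2}-p^V_r|\le Cr^{\kappa/2}$.

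Along dyadic $r$, the functions $p_r^V$ therefore converge uniformly to a density $p^V$ of the measure $\EE[V(t);X(t)\in dx]$, with error at most $Cr^{\kappa/2}$. By \eqref{eq:V},
\[
|p_r^V(t,x)-p_r^V(\bar t,\bar x)|\le Cr^{-d-1}\big(|x-\bar x|+|t-\bar t|^{\gamma\wedge1/2}\big).
\]
Optimizing over $r$ shows that $p^V$ is H\"older continuous.

Put $p:=p^1$. On $D$, the formula $e^*Ae=p^{e^*\alpha e}/p$ defines a locally H\"older continuous version of $A$. Since $(e^*\alpha e)|\alpha^{-1}|\ge1$, the Cauchy--Schwarz inequality gives $p^2\le p^{e^*\alpha e}\,p^{|\alpha^{-1}|}$. This holds everywhere, by continuity. Hence $A$ is positive definite on $D$.
\end{proof}

\subsection{The zeros of the density are not attained}

\begin{lem}[Vanishing to infinite order]
\label{lem:Zero}
For every $m$ there is a constant $C_m$ such that, if $t\in[t_0,T]$ and $p(t,x)=0$, then $\mu_t(B(x,r))\le C_mr^m$ for all $r>0$.
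\end{lem}

\begin{proof}
Suppose that $M_t(x,r)\le Cr^m$ for all $r$ at every such point. This holds with $m=0$. Put $m':=\gamma/8+(1-3\kappa)m$. By \eqref{eq:Scale}, for small $r$,
\[
p_r^1(t,x)\le(1+Cr^{\kappa/2})\,p^1_{r/2}(t,x)+Cr^{m'} .
\]
Iterating, and using $p^1_{2^{-j}r}(t,x)\to p(t,x)=0$, we obtain $p_r^1(t,x)\le Cr^{m'}$. Since $M_t(x,r/2)\le Cp_r^1(t,x)$ and $M_t$ is bounded, we may replace $m$ by $m'$. The exponents obtained by repetition converge to $\gamma/(24\kappa)$, and $\kappa$ may be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Unb} (2) and (3)]
Let $\widehat X$ be any weak solution with marginals $\mu_t$. One exists by Theorem \ref{thm:BS}. By Jensen's inequality, $A(t,\widehat X(t))$ and $b(t,\widehat X(t))$ have bounded moments of all orders. Hence, on a time interval of length $h$, the oscillation of $\widehat X$ exceeds $h^{1/3}$ with negligible probability.

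Fix $L$ and an interval $[s,s+h]\subset[t_0,T]$. Consider the points $x\in\bar B(0,L)$ such that $p(t,x)=0$ for some $t\in[s,s+h]$. Choose among them a maximal $h^{1/3}$-separated set $\{x_i\}$, with corresponding times $t_i$. It has at most $Ch^{-d/3}$ elements.

Suppose that $(t,\widehat X(t))$ meets a zero of $p$ in $[s,s+h]\times\bar B(0,L)$. Then, outside an event of negligible probability, $|\widehat X(t_i)-x_i|<3h^{1/3}$ for some $i$. By Lemma \ref{lem:Zero}, this too has negligible probability. Sum over the $O(1/h)$ intervals that cover $[t_0,T]$, and let $h\downarrow0$. As $t_0$, $T$, and $L$ are arbitrary, almost surely $(t,\widehat X(t))\in D$ for all $t>0$.

On a relatively compact open subset of $D$, the matrix $A$ is continuous and uniformly elliptic. Stop a weak solution when it leaves this subset or when $\int|b|^2\,dt$ reaches $n$. Its law is then determined by its starting point, by Girsanov's theorem and the uniqueness theorem of Stroock and Varadhan \cite[Theorem 7.2.1]{SV}. Exhaust $D$ and let $n\to\infty$. We conclude that \emph{if one solution from $(s,x)\in D$ never leaves $D$, then every solution from $(s,x)$ has the same law.}

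Let $\tau>0$ be a finite stopping time. Almost surely, the conditional law of $\widehat X$ after $\tau$, given the past, is a solution from $(\tau,\widehat X(\tau))$ that never leaves $D$. It is therefore the only solution from that point. This gives the strong Markov property.

Taking $\tau=s>0$, we see that the solution from $(s,x)$ is unique for $\mu_s$-almost every $x$, which proves (3). In particular, any two solutions with marginals $\mu_t$ have the same law on $[s,\infty)$ for every $s>0$. By continuity of the paths, they have the same law on $[0,\infty)$. This completes the proof of (2).
\end{proof}

\end{document}
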